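\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FD}{\mathcal{F}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\un}{\mathrm{U}}
\newcommand{\usp}{\mathrm{USp}}
\newcommand{\so}{\mathrm{O}}
\newcommand{\soe}{\mathrm{SO(even)}}
\newcommand{\soo}{\mathrm{SO(odd)}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}

\begin{document}

\title[The Symmetry Types of Two Twisted Families]{A Short Proof of the
Symmetry Types of a $\GL(4)$ and a $\GL(6)$ Family of $L$-functions}
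\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an even Hecke--Maass cusp form, and let $f$ run over the
holomorphic Hecke cusp forms of level $1$ and weight $k\to\infty$. Due\~nez and
Miller showed that the low lying zeros of $L(s,\phi\times f)$ have symplectic
symmetry and that those of $L(s,\phi\times\sym^2f)$ have $\soe$ symmetry. We
give a short proof of both results. An elementary bound for one Poincar\'e
series lets us replace the Hecke angles of $f$ in the explicit formula by
independent random variables. The $1$- and $2$-level densities then follow by
adding the means and covariances of the individual primes. With the harmonic
weights of the original proof, the argument needs no Riemann Hypothesis, works
with any exponent below $1/2$ towards the Ramanujan conjecture, and enlarges the
support for the $\GL(6)$ family from $5/24$ to $1/4$. Under GRH we also remove
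the weights.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

The zeros of a family of $L$-functions near the central point are expected to
behave like the eigenvalues near $1$ of a large random matrix. According to Katz
and Sarnak \cite{KS1,KS2}, the matrix should be drawn from one of the classical
compact groups $\un$, $\usp$, $\so$, $\soe$ or $\soo$, and the $n$-level
densities of the family reveal which one. Iwaniec, Luo and Sarnak \cite{ILS}
confirmed the prediction for the $1$-level density, with restricted test
functions, for holomorphic cusp forms (orthogonal) and for their symmetric
squares (symplectic).

Fix an even Hecke--Maass cusp form $\phi$ for $\SL(2,\Z)$, and write $H_k$ for
the set of normalized Hecke cusp forms of level $1$ and even weight $k$.
Due\~nez and Miller \cite{DM1} studied the families
$\FD_{\phi\times H_k}=\{\phi\times f:f\in H_k\}$ and
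$\FD_{\phi\times\sym^2H_k}=\{\phi\times\sym^2f:f\in H_k\}$. Every sign in either
family is $+1$, yet they found that the two have different symmetry types. Thus
the signs do not determine the group. We reprove their two theorems in the
following form. The densities $D_1$ and $D_2$ are defined in
\S\ref{sec:densities}, with harmonic weights as in \cite{DM1}. Throughout, $g$,
$g_1$, $g_2$ are even Schwartz functions whose Fourier transforms are supported
in $[-\sigma,\sigma]$, $[-\sigma_1,\sigma_1]$, $[-\sigma_2,\sigma_2]$. By
linearity we may take them to be real valued.

\begin{thm}\label{thm:gl4}
For the family $\FD_{\phi\times H_k}$ and $\sigma<\frac12$,
\begin{equation}
\lim_{k\to\infty}D_1(g)\ =\ \hg(0)-\tfrac12g(0).
\end{equation}
Of the five groups, only $\usp$ has this $1$-level density. For
$\sigma_1+\sigma_2<\frac12$ the $2$-level density also tends to that of $\usp$.
\end{thm}

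\begin{thm}\label{thm:gl6}
For the family $\FD_{\phi\times\sym^2H_k}$ and $\sigma<\frac14$,
\begin{equation}\label{eq:main1}
\lim_{k\to\infty}D_1(g)\ =\ \hg(0)+\tfrac12g(0).
\end{equation}
Of the five groups, exactly $\soe$, $\so$ and $\soo$ have this $1$-level
density. For $\sigma_1+\sigma_2<\frac14$,
\begin{multline}\label{eq:main2}
\lim_{k\to\infty}D_2(g_1,g_2)\ =\
\left[\hg_1(0)+\tfrac12g_1(0)\right]\left[\hg_2(0)+\tfrac12g_2(0)\right]\\
-2\int_\R(1-|u|)\,\hg_1(u)\hg_2(u)\dd u-g_1(0)g_2(0),
\end{multline}
and only $\soe$ has this $2$-level density.
\end{thm}

Both theorems are unconditional. In \cite{DM1} the Generalized Riemann
Hypothesis (GRH) is assumed, \eqref{eq:main1} is obtained for
$\sigma<\frac5{24}$, and the other supports are small and unspecified. It is
also remarked there that the weights can be removed. We include a proof of this.

\begin{thm}\label{thm:unweighted}
Assume GRH for $L(s,\sym^2f)$ and for the $L$-functions of the family. Then
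Theorems \ref{thm:gl4} and \ref{thm:gl6} remain true, with the same supports,
when every $f\in H_k$ is given the weight $1/|H_k|$.
\end{thm}

The proof in \cite{DM1} first truncates the explicit formula and then averages
it term by term. Cubes and higher powers of primes are discarded using an
exponent below $\frac16$ towards Ramanujan for $\phi$ \cite{KiSh,K}. The prime
squares give six terms, which are treated with estimates from the Petersson
formula and with GRH for $L(s,\sym^2\phi)$. The $2$-level density requires four
further double sums, each split according to whether its two primes are equal.

We reverse the order of these steps. The explicit formula, with nothing
discarded, is a polynomial in the Hecke eigenvalues of $f$, and so is the
product of two such formulas. A single lemma says that the family average of any
such polynomial is, up to a negligible error, its expectation at independent
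Sato--Tate angles. After that the sum over zeros is a sum of independent bounded
random variables, one for each prime, and no double sum over primes arises.
Beyond the functional equations, we use two classical facts about $\phi$: the
pole of its Rankin--Selberg $L$-function, and some exponent below $\frac12$
towards Ramanujan.

The ingredients have precedents. The use of the explicit formula, the identity
\eqref{eq:pairs}, and the observation that the prime squares decide the symmetry
are all in \cite{DM1}; the last is developed for $1$-level densities of general
convolutions in \cite{DM2}. The independence of the Hecke angles as $f$ varies
is well known \cite{Se,CM}. Kowalski, Saha and Tsimerman \cite{KST2} and Shin
and Templier \cite{ST} deduce $1$-level densities from quantitative local
equidistribution, Matz and Templier \cite{MT} obtain $n$-level densities for
Maass forms on $\GL(n)$, and Sarnak, Shin and Templier \cite{SST} explain the
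symmetry type of the $\GL(6)$ family by a Frobenius--Schur indicator. Our
Lemma~\ref{lem:transfer} is a $\GL(2)$ analogue of \cite[Theorem~1.6]{KST2}, and
its proof is a quantitative form of that of \cite[Proposition~1]{KST1}. The
closest treatment of a $2$-level density is that of Ricotta and Royer \cite{RR},
for symmetric powers in the level aspect. They also avoid GRH and use
covariances and Chebyshev polynomials, but apply the trace formula to the prime
and prime square sums and to their products in turn. Lemma~\ref{lem:primes}
combines Karamata's Tauberian argument \cite{Ka} with the use of
Rankin--Selberg theory to control higher prime powers, as in \cite{RS}. The
removal of weights by a short Dirichlet polynomial goes back to \cite{KM,ILS}.

Section \ref{sec:prelims} fixes notation and proves the two lemmas. The $\GL(6)$
family is treated in \S\ref{sec:gl6} and the $\GL(4)$ family in
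\S\ref{sec:gl4}. Theorem \ref{thm:unweighted} is proved in
\S\ref{sec:weights}, the only place where GRH is used, and
\S\ref{sec:conclusion} reviews where each main term comes from. The gamma
factors and signs are found in Appendix \ref{sec:appendix}.


\section{Preliminaries}\label{sec:prelims}

We put $R=k^4$, the size of the analytic conductor in both families, and
$\hg(u)=\int_\R g(x)e^{-2\pi iux}\dd x$. Limits are taken as $k\to\infty$
through even integers. Implied constants may depend on $\phi$ and on the test
functions, but not on $k$, $f$ or any summation variable.

\subsection{The $1$- and $2$-Level Densities}\label{sec:densities}

In either family, the completed $L$-function attached to $f$ is entire and
invariant under $s\mapsto1-s$ (Appendix~\ref{sec:appendix}). Its zeros can
therefore be listed, with multiplicity, as $\frac12+i\gamma_j$ for
$j=\pm1,\pm2,\dots$, with $\gamma_{-j}=-\gamma_j$. Put
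$\tilde\gamma_j=\gamma_j\log R/2\pi$. These numbers need not be real, but the
test functions are entire and decay rapidly in horizontal strips. Define
$Z_f(g)=\sum_jg(\tilde\gamma_j)$ and
\begin{equation}\label{eq:pairs}
Z_f(g_1,g_2)\ =\ \sum_{j_1\ne\pm j_2}
g_1(\tilde\gamma_{j_1})g_2(\tilde\gamma_{j_2})
\ =\ Z_f(g_1)Z_f(g_2)-2Z_f(g_1g_2).
\end{equation}
The densities are
\begin{equation}
D_1(g)\ =\ \sum_{f\in H_k}w_fZ_f(g),\qquad
D_2(g_1,g_2)\ =\ \sum_{f\in H_k}w_fZ_f(g_1,g_2),
\end{equation}
where, with $\|f\|$ the Petersson norm (see \cite[Lemma 2.5]{ILS}),
\begin{equation}\label{eq:weights}
w_f\ =\ \frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2}
\ =\ \frac{12}{k-1}\cdot\frac{\zeta(2)}{L(1,\sym^2f)}.
\end{equation}
In \cite{DM1} the factor $12/(k-1)$ is replaced by $1/|H_k|$. This changes no
limit, as $|H_k|=k/12+O(1)$.

We now evaluate the random matrix densities (compare \cite{Mil}). Let
$K(x)=\sin(\pi x)/\pi x$. By \cite{KS1}, the $n$-level densities of $\soe$,
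$\un$ and $\usp$ are
\[
\det\big(K(x_i-x_j)+\epsilon K(x_i+x_j)\big)_{i,j\le n}
\]
with $\epsilon=1$, $0$ and $-1$ respectively. On $|u|<1$ the Fourier transforms
of $K(2x)$ and $K(x)^2$ are $\frac12$ and $1-|u|$, and on $|u_1|+|u_2|<1$ that
of $K(x_1-x_2)K(x_1+x_2)$ is $\frac12$. So for $\sigma<1$ and
$\sigma_1+\sigma_2<1$, integrating $g(x)$ and $g_1(x_1)g_2(x_2)$ against these
densities gives
\begin{align}
I_\epsilon(g)\ &=\ \hg(0)+\tfrac{\epsilon}{2}g(0),\\
I_\epsilon(g_1,g_2)\ &=\ I_\epsilon(g_1)I_\epsilon(g_2)-(1+\epsilon^2)J
-\epsilon g_1(0)g_2(0),
\end{align}
where $J=\int_\R(1-|u|)\hg_1(u)\hg_2(u)\dd u$. For $\soo$ one adjoins a point at
the origin to the $\usp$ ensemble. This gives $I_{-1}(g)+g(0)=I_1(g)$ and
\[
I_{-1}(g_1,g_2)+g_1(0)I_{-1}(g_2)+g_2(0)I_{-1}(g_1)
\ =\ I_1(g_1,g_2)+g_1(0)g_2(0).
\]
The values for $\so$ are the averages of those for $\soe$ and $\soo$.

Thus any $g$ with $g(0)\ne0$ separates the unitary, symplectic and orthogonal
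$1$-level densities. Next take $g_1=g_2=g$ with $g(0)=1$ and $\hg(0)=0$, which
is possible however small the support. Then $J>0$, and the $2$-level values for
$\soe$, $\so$, $\soo$, $\usp$, $\un$ are
\[
-\tfrac34-2J,\qquad-\tfrac14-2J,\qquad\tfrac14-2J,\qquad\tfrac54-2J,\qquad-J.
\]
The first is smaller than all the others. To prove Theorems \ref{thm:gl4} and
\ref{thm:gl6} it therefore suffices to show that the densities tend to $I_{-1}$
for the $\GL(4)$ family and to $I_1$ for the $\GL(6)$ family.

\subsection{Cusp Forms and Random Angles}\label{sec:angles}

Write $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}$ and
$\lambda_f(p)=2\cos\theta_{f,p}$. The function
$U_j(\theta)=\sin((j+1)\theta)/\sin\theta$ is a polynomial of degree $j$ in
$\cos\theta$. For a sequence $\theta=(\theta_p)$ indexed by the primes, put
\[
X_n(\theta)\ =\ \prod_{p^j\|n}U_j(\theta_p).
\]
The Hecke relations say that $\lambda_f(n)=X_n(\theta_f)$, where
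$\theta_f=(\theta_{f,p})$. (The $\theta_{f,p}$ are real by Deligne's theorem.
This is not needed here, as we only evaluate polynomials in their cosines.)

Let $\E$ denote expectation when the $\theta_p$ are independent, each with the
Sato--Tate distribution $\frac2\pi\sin^2\theta\dd\theta$ on $[0,\pi]$. The $U_j$
are orthonormal for this measure. Hence the $X_n$ are orthonormal, and $X_1=1$.

\begin{defi}[Length]
The monomial $\prod_p(\cos\theta_p)^{j_p}$ has \emph{length} $\prod_pp^{j_p}$.
The length of a polynomial $A$ in the $\cos\theta_p$ is the greatest length of
its monomials. We write $\|A\|_\infty$ for the maximum of $|A|$ over real
angles.
\end{defi}

The length of a product is at most the product of the lengths. A monomial of
length $n$ is a linear combination of the $X_d$ with $d\mid n$, so a polynomial
of length at most $N$ is a linear combination of the $X_n$ with $n\le N$.

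\subsection{Sums over Forms and over Primes}

\begin{lem}\label{lem:transfer}
If $k\ge12$ and $A$ is a polynomial of length at most $N$, then
\begin{equation}
\sum_{f\in H_k}w_fA(\theta_f)\ =\ \E[A]
+O\left(N\|A\|_\infty\,e^{18\sqrt N-k}\right).
\end{equation}
In particular, the error tends to $0$ if $N\le k^{2-\eta}$ and
$\|A\|_\infty\ll k^C$ for some fixed $\eta,C>0$.
\end{lem}

\begin{proof}
Write $A=\sum_{n\le N}a_nX_n$. By orthonormality, $a_1=\E[A]$ and
$|a_n|\le\|A\|_\infty$. It is therefore enough to show that
\begin{equation}\label{eq:orth}
\Delta_n\ :=\ \sum_{f\in H_k}w_f\lambda_f(n)-\delta_{n,1}
\ \ll\ e^{18\sqrt n-k}.
\end{equation}
Consider the Poincar\'e series
\[
P(z)\ =\ e^{2\pi iz}+\sum_{c\ge1}\ \sum_{(d,c)=1}
(cz+d)^{-k}e^{2\pi i\gamma_{c,d}z},
\]
where $\gamma_{c,d}\in\SL(2,\Z)$ has bottom row $(c,d)$. It is a cusp form of
weight $k$, and unfolding gives $\langle f,P\rangle=\Gamma(k-1)/(4\pi)^{k-1}$
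for $f\in H_k$ \cite[Lemma 14.3]{IK}. As $H_k$ is an orthogonal basis,
$P=\sum_fw_ff$. So $n^{(k-1)/2}\Delta_n$ is the $n$th Fourier coefficient of
$P(z)-e^{2\pi iz}$. Computing this coefficient at height $y$, and using
$|e^{2\pi i\gamma_{c,d}z}|\le1$, we get
\begin{align*}
n^{(k-1)/2}|\Delta_n|\,e^{-2\pi ny}
\ &\le\ \sum_{c\ge1}\sum_{d\in\Z}\int_0^1\frac{\mathrm{d}x}{|c(x+iy)+d|^k}\\
&=\ \sum_{c\ge1}c^{1-k}\int_\R\frac{\mathrm{d}x}{|x+iy|^k}\ \ll\ y^{1-k}.
\end{align*}
Take $y=e/\sqrt n$. Since $2\pi e<18$, this gives \eqref{eq:orth}.
\end{proof}

We turn to $\phi$. Write its Hecke eigenvalues, which are real, as
$\lambda_\phi(p)=\beta_p+\beta_p^{-1}$ with $|\beta_p|\ge1$, and put
\[
b(p^\nu)\ =\ \beta_p^\nu+\beta_p^{-\nu},\qquad r_p\ =\ |\beta_p|/\sqrt p.
\]
Thus $b(p^\nu)$ is real, $b(p)=\lambda_\phi(p)$, $b(p^2)=\lambda_\phi(p)^2-2$,
and $|b(p^\nu)|p^{-\nu/2}\le2r_p^\nu$. We use two classical facts. First,
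$|\beta_p|\le p^{1/4}$, so that $r_p\le p^{-1/4}$ (see \cite{GeJa}, or
\cite{BDHI} for a stronger bound). Any fixed exponent below $\frac12$ would do
as well. Second, by Rankin and Selberg (see \cite[Chapter~8]{Iw}),
\begin{equation}\label{eq:RS}
\zeta(2s)\sum_{n\ge1}\frac{\lambda_\phi(n)^2}{n^s}
\ =\ \exp\sum_p\sum_{\nu\ge1}\frac{b(p^\nu)^2}{\nu p^{\nu s}}
\end{equation}
converges for $\Re s>1$ and continues meromorphically, with a simple pole at
$s=1$.

\begin{lem}\label{lem:primes}
We have
\begin{equation}\label{eq:cubes}
\sum_pr_p^3\log^2p\ <\ \infty.
\end{equation}
Moreover, let $c_p=1$ for all $p$, or $c_p=\lambda_\phi(p)^2$ for all $p$. Then
for every continuous function $h$ of compact support on $[0,\infty)$,
\begin{equation}\label{eq:primes}
\lim_{R\to\infty}\ \sum_p\frac{c_p\log p}{p\log R}\,
h\left(\frac{\log p}{\log R}\right)\ =\ \int_0^\infty h(u)\dd u.
\end{equation}
\end{lem}

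\begin{proof}
Taking the logarithmic derivative of \eqref{eq:RS} gives
\begin{equation}\label{eq:logder}
\sum_p\sum_{\nu\ge1}\frac{b(p^\nu)^2\log p}{p^{\nu s}}
\ =\ \frac1{s-1}+O(1)\qquad(1<s\le2).
\end{equation}
Since $|\beta_p|\le1+|\lambda_\phi(p)|$, we have
$r_p^3\le2(1+\lambda_\phi(p)^2)p^{-5/4}$. So \eqref{eq:cubes} follows from the
convergence of \eqref{eq:logder} at $s=9/8$. The terms of \eqref{eq:logder} with
$\nu\ge2$ then contribute $O(\sum_pr_p^4\log p)=O(1)$, whence
\[
\sum_p\frac{c_p\log p}{p^s}\ =\ \frac1{s-1}+O(1)
\]
for $c_p=\lambda_\phi(p)^2$. The pole of $\zeta(s)$ gives the same for $c_p=1$.
Taking $s=1+j/\log R$ proves \eqref{eq:primes} for the functions $e^{-ju}$,
$j=1,2,\dots$, in place of $h$. Given $h$ and $\eta>0$, apply Weierstrass's
theorem to $h(-\log x)/x$ on $[0,1]$. It yields a linear combination $q$ of
these exponentials with $|h(u)-q(u)|\le\eta e^{-u}$ for $u\ge0$. As $c_p\ge0$,
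replacing $h$ by $q$ changes the sum and the integral in \eqref{eq:primes} by at
most $\eta+o(1)$ each. Now let $\eta\to0$.
\end{proof}


\section{The Family $\FD_{\phi\times\sym^2H_k}$}\label{sec:gl6}

In this section we prove Theorem \ref{thm:gl6}. We pass to random angles in
\S\ref{sec:explicit}, compute a mean in \S\ref{sec:one}, and compute a
covariance in \S\ref{sec:two}.

\subsection{Gamma Factors and Explicit Formula}\label{sec:explicit}

The six Satake parameters of $\phi\times\sym^2f$ at $p$ are the products of
$\beta_p^{\pm1}$ with $e^{2i\theta_{f,p}}$, $1$, $e^{-2i\theta_{f,p}}$. Since
$U_2(\theta)=1+2\cos2\theta$, the sum of their $\nu$th powers is
$b(p^\nu)U_2(\nu\theta_{f,p})$. Let $\frac14+t_\phi^2$ be the Laplace eigenvalue
of $\phi$ and let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By
Appendix~\ref{sec:appendix}, the gamma factor is $\prod_\mu\Gamma_\R(s+\mu)$,
where $\mu$ runs over
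\[
k-1\pm it_\phi,\qquad k\pm it_\phi,\qquad1\pm it_\phi.
\]
The explicit formula (\cite[Theorem 5.12]{IK}, \cite[Proposition 2.1]{RS}) says
that $Z_f(g)$ is the value at $\theta=\theta_f$ of the polynomial
\begin{equation}\label{eq:S}
S(g)\ =\ G(g)-\sum_pY_p(g),\qquad
Y_p(g)\ =\ \sum_{\nu\ge1}u_{p,\nu}(g)\,U_2(\nu\theta_p),
\end{equation}
whose coefficients do not depend on $f\in H_k$:
\begin{align}
G(g)\ &=\ \frac1{\log R}\sum_\mu\int_\R2\Re\frac{\Gamma_\R'}{\Gamma_\R}
\left(\frac12+\mu+\frac{2\pi ix}{\log R}\right)g(x)\dd x,\\
u_{p,\nu}(g)\ &=\ \frac{2\,b(p^\nu)\log p}{p^{\nu/2}\log R}\,
\hg\left(\frac{\nu\log p}{\log R}\right)
\ \ll\ r_p^\nu\,\frac{\log p}{\log R}.\label{eq:u}
\end{align}
By Stirling's formula, $2\Re(\Gamma_\R'/\Gamma_\R)(s)=\log|s|+O(1)$ for
$\Re s\ge\frac12$. Four of the $\mu$ have size $\asymp k$ and the others are
fixed, so
\begin{equation}\label{eq:G}
G(g)\ =\ \int_\R\frac{4\log k+O(\log(2+|x|))}{\log R}\,g(x)\dd x
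\ \longrightarrow\ \hg(0).
\end{equation}

Only prime powers $p^\nu\le R^\sigma$ occur in \eqref{eq:S}, and
$U_2(\nu\theta)$ has degree $2\nu$ in $\cos\theta$. Hence $S(g)$ has length at
most $R^{2\sigma}=k^{8\sigma}$, and trivially $\|S(g)\|_\infty\ll R^\sigma$.
Since $\widehat{g_1g_2}=\hg_1*\hg_2$, the same bounds, with
$\sigma_1+\sigma_2$ in place of $\sigma$, hold for
\[
S(g_1,g_2)\ :=\ S(g_1)S(g_2)-2S(g_1g_2).
\]
For $\sigma<\frac14$ and $\sigma_1+\sigma_2<\frac14$, Lemma \ref{lem:transfer}
and \eqref{eq:pairs} therefore give
\begin{equation}\label{eq:model}
D_1(g)\ =\ \E[S(g)]+o(1),\qquad D_2(g_1,g_2)\ =\ \E[S(g_1,g_2)]+o(1).
\end{equation}
Neither the forms $f$ nor the size of the supports play any further role.

\subsection{$1$-Level Density}\label{sec:one}

We have $\E[U_2(\theta_p)]=0$. Also $\E[U_2(2\theta_p)]=1$, because
$U_2(2\theta)=U_4(\theta)-U_2(\theta)+1$. Bounding the terms with $\nu\ge3$ by
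\eqref{eq:u} and $|U_2|\le3$, we obtain
\[
\E[Y_p(g)]\ =\ u_{p,2}(g)+O\left(r_p^3\,\frac{\log p}{\log R}\right).
\]
By \eqref{eq:cubes} the errors sum to $O(1/\log R)$. Since
$b(p^2)=\lambda_\phi(p)^2-2$, the two cases of \eqref{eq:primes} give
\begin{equation}\label{eq:squares}
\sum_pu_{p,2}(g)\ \longrightarrow\ 2(1-2)\int_0^\infty\hg(2u)\dd u
\ =\ -\tfrac12g(0).
\end{equation}
Together with \eqref{eq:G}, this shows that
\begin{equation}\label{eq:mean}
\E[S(g)]\ \longrightarrow\ \hg(0)+\tfrac12g(0)\ =\ I_1(g),
\end{equation}
and \eqref{eq:main1} follows from \eqref{eq:model}.

\subsection{$2$-Level Density}\label{sec:two}

By \eqref{eq:u}, $Y_p(g)=u_{p,1}(g)U_2(\theta_p)+O(r_p^2\log p/\log R)$
uniformly for real $\theta_p$. As $U_2(\theta_p)$ has variance $1$,
\[
\Cov\big(Y_p(g_1),Y_p(g_2)\big)\ =\ u_{p,1}(g_1)u_{p,1}(g_2)
+O\left(r_p^3\,\frac{\log^2p}{\log^2R}\right).
\]
The angles are independent, so $\Cov(S(g_1),S(g_2))$ is the sum of these
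covariances over $p$. Apply \eqref{eq:cubes} to the errors, and
\eqref{eq:primes} with $c_p=\lambda_\phi(p)^2$ and $h(u)=4u\,\hg_1(u)\hg_2(u)$
to the main terms. This gives
\begin{equation}\label{eq:cov}
\Cov\big(S(g_1),S(g_2)\big)\ \longrightarrow\
2\int_\R|u|\,\hg_1(u)\hg_2(u)\dd u.
\end{equation}
Using \eqref{eq:mean} for $g_1$, $g_2$ and $g_1g_2$, we conclude that
\begin{equation}\label{eq:final}
\E[S(g_1,g_2)]\ \longrightarrow\ I_1(g_1)I_1(g_2)
+2\int_\R|u|\,\hg_1(u)\hg_2(u)\dd u-2I_1(g_1g_2).
\end{equation}
By Plancherel, $2I_1(g_1g_2)=2\int_\R\hg_1\hg_2+g_1(0)g_2(0)$, so the limit is
$I_1(g_1,g_2)$. By \eqref{eq:model} this is \eqref{eq:main2}, and
Theorem~\ref{thm:gl6} is proved. \qed


\section{The Family $\FD_{\phi\times H_k}$}\label{sec:gl4}

We now prove Theorem \ref{thm:gl4}. The Satake parameters of $\phi\times f$ are
the four numbers $\beta_p^{\pm1}e^{\pm i\theta_{f,p}}$, and the sum of their
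$\nu$th powers is $b(p^\nu)U_1(\nu\theta_{f,p})$. By
Appendix~\ref{sec:appendix}, the $\mu$ are the four numbers
$\frac{k\pm1}2\pm it_\phi$. So \eqref{eq:S}--\eqref{eq:G} hold with
$U_1(\theta)=2\cos\theta$ in place of $U_2$, and with the same $u_{p,\nu}(g)$.

As $U_1(\nu\theta)$ has degree $\nu$ in $\cos\theta$, the length of $S(g)$ is
now at most $k^{4\sigma}$. Hence \eqref{eq:model} holds for $\sigma<\frac12$ and
$\sigma_1+\sigma_2<\frac12$. Like $U_2$, the function $U_1$ is bounded, with
mean $0$ and variance $1$, so \eqref{eq:cov} is unchanged. However,
$U_1(2\theta)=U_2(\theta)-1$ has mean $-1$, and thus
\[
\E[Y_p(g)]\ =\ -u_{p,2}(g)+O\left(r_p^3\,\frac{\log p}{\log R}\right).
\]
By \eqref{eq:squares}, $\E[S(g)]\to\hg(0)-\frac12g(0)=I_{-1}(g)$. It follows
that \eqref{eq:final} holds with $I_{-1}$ in place of $I_1$, and its right side
is then $I_{-1}(g_1,g_2)$. \qed


\section{Removing the Weights}\label{sec:weights}

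We prove Theorem \ref{thm:unweighted}. For either family, let $A$ be $S(g)$ or
$S(g_1,g_2)$. We have shown that $\E[A]$ has the required limit, so it suffices
to prove
\begin{equation}\label{eq:goal}
\frac{12}{k-1}\sum_{f\in H_k}A(\theta_f)\ =\ \E[A]+o(1).
\end{equation}
GRH is used twice. The $\gamma_j$ are real, and $O(\log(k+|t|))$ of them lie in
$[t,t+1]$ \cite[Proposition 5.7]{IK}; hence $Z_f(g)\ll\log k$ and
$A(\theta_f)\ll\log^2k$. We also have the Lindel\"of bound
$L(s,\sym^2f)\ll_\delta(k|s|)^\delta$ for $\Re s\ge\frac34$ and every $\delta>0$
\cite[\S5.7]{IK}.

Choose $\eta>0$ so that $A$ has length at most $k^{2-3\eta}$, and put
\[
T\ =\ k^\eta,\qquad
M\ =\ \sum_{m\le T}\left(1-\frac mT\right)\frac{X_{m^2}}m.
\]
Since $\sum_m\lambda_f(m^2)m^{-s}=L(s,\sym^2f)/\zeta(2s)$, moving the contour to
$\Re s=-\frac14$ gives
\[
M(\theta_f)\ =\ \frac1{2\pi i}\int_{(2)}\frac{L(1+s,\sym^2f)}{\zeta(2+2s)}\,
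\frac{T^s\dd s}{s(s+1)}\ =\ \frac{L(1,\sym^2f)}{\zeta(2)}+O(T^{-1/5}).
\]
Multiply by $w_fA(\theta_f)$ and sum over $f$. The total error is
$O(T^{-1/5}\log^2k)$, because $\sum_fw_f\ll1$ by \eqref{eq:orth}. The polynomial
$MA$ has length at most $k^{2-\eta}$ and is bounded by a power of $k$. By
\eqref{eq:weights} and Lemma~\ref{lem:transfer}, the left side of
\eqref{eq:goal} is therefore $\E[MA]+o(1)$.

The term $m=1$ contributes $\E[A]+o(1)$ to $\E[MA]$. Let $m>1$ have largest
prime factor $p$, and form $A^{(p)}$ from $A$ by deleting the summand $Y_p$ from
every $S$. Then $A^{(p)}$ does not involve $\theta_p$, so
$\E[X_{m^2}A^{(p)}]=0$. Each deleted summand is uniformly
$O(p^{-1/4}\log p/\log R)$, and $\E[S(g_i)^2]\ll1$ since the mean and variance
of $S(g_i)$ converge. By Cauchy--Schwarz,
\[
\big|\E[X_{m^2}A]\big|\ \le\ \E\big[(A-A^{(p)})^2\big]^{1/2}
\ \ll\ \frac{\log p}{p^{1/4}\log R}.
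\]
The sum of $1/m$ over all $m$ with largest prime factor $p$ is
$p^{-1}\prod_{p'\le p}(1-1/p')^{-1}\ll p^{-1}\log p$, by Mertens' bound. So the
terms with $m>1$ contribute
\[
\ll\ \frac1{\log R}\sum_p\frac{\log^2p}{p^{5/4}}\ =\ o(1),
\]
which proves \eqref{eq:goal}. \qed


\section{Conclusion}\label{sec:conclusion}

Once the angles are independent, each main term has a single source. The gamma
factors give $\hg(0)$. The primes give the covariance \eqref{eq:cov}, which is
the same for both families because $U_1$ and $U_2$ have variance $1$ and
$\lambda_\phi(p)^2$ has average $1$. The prime squares give $\pm\frac12g(0)$,
and the sign is a product of two contributions. The form $\phi$ contributes the
average $-1$ of $b(p^2)$. The family contributes $\E[U_j(2\theta_p)]=(-1)^j$ for
$j=1,2$, the Frobenius--Schur indicator of the $j$th symmetric power
representation of $\mathrm{SU}(2)$. This is the multiplicativity of symmetry
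constants found in \cite{DM2}. The sign of the functional equation enters only
through the pairing of zeros in \eqref{eq:pairs}, where it selects $\soe$ among
the three orthogonal groups.


\appendix

\section{Gamma factors and signs}\label{sec:appendix}

We use the following standard result of Rankin--Selberg theory
\cite[Lectures 8 and 9]{Co}. Let $\pi$ and $\pi'$ be self-dual unitary cuspidal
automorphic representations of $\GL(m)$ and $\GL(n)$ over $\Q$, unramified at
every prime, and suppose $\pi'$ is not a twist of $\pi$ by a power of $|\det|$.
Then the completed $L$-function $\Lambda(s,\pi\times\pi')$ is entire of order
one and satisfies
$\Lambda(s,\pi\times\pi')=\varepsilon\Lambda(1-s,\pi\times\pi')$. Its gamma
factor and its sign $\varepsilon$ are the $L$-factor and the root number of
$\rho\otimes\rho'$, where $\rho$ and $\rho'$ are the representations of the Weil
group of $\R$ attached to $\pi_\infty$ and $\pi'_\infty$.

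Let $\pi$ be generated by $\phi$. Let $\pi'$ be generated by $f$, or be its
symmetric square lift, which is cuspidal since a form of level $1$ is not
dihedral \cite{GeJa}. The result applies in both cases: $\phi$ and $f$ belong to
the principal and the discrete series at infinity, and $\sym^2f$ has degree $3$.
As $\phi$ is even, $\rho=|\cdot|^{it_\phi}\oplus|\cdot|^{-it_\phi}$, and
$t_\phi$ is real because the level is $1$ \cite{Iw}. Hence $\rho\otimes\rho'$ is
the sum of the two twists of $\rho'$ by $|\cdot|^{\pm it_\phi}$. Such a twist
translates $s$ in the $L$-factor and, for the standard additive character,
preserves the root number \cite[\S3]{Kn}. Therefore
\[
L_\infty(s,\pi\times\pi')\ =\
L_\infty(s+it_\phi,\pi')\,L_\infty(s-it_\phi,\pi'),\qquad
\varepsilon\ =\ \varepsilon(\rho')^2.
\]
No prime ramifies, so $\varepsilon(\rho')$ is the sign of $L(s,\pi')$ itself,
namely $i^k=\pm1$ for $f$ and $1$ for $\sym^2f$. Thus $\varepsilon=1$ in both
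families. The values of $\mu$ in \S\ref{sec:gl6} and \S\ref{sec:gl4} now follow
from the classical gamma factors (see \cite{ILS,CM})
\begin{align*}
L_\infty(s,f)\ &=\
\Gamma_\R\left(s+\tfrac{k-1}2\right)\Gamma_\R\left(s+\tfrac{k+1}2\right),\\
L_\infty(s,\sym^2f)\ &=\ \Gamma_\R(s+1)\,\Gamma_\R(s+k-1)\,\Gamma_\R(s+k).
\end{align*}
The same factors and signs are found in the appendix of \cite{DM1}, by
decomposing $\rho\otimes\rho'$ into irreducible representations.


\end{document}
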